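\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\title[Selmer's algorithm and entropy]{An entropy bound for the second Lyapunov exponent of Selmer's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\begin{abstract}
We give a short proof that the second Lyapunov exponent of Selmer's algorithm is less than $-0.0525$ in dimension two and less than $-0.003$ in dimension three. This contains the bounds that Berth\'e, Steiner, and Thuswaldner obtained by large computer calculations. An entropy inequality reduces the problem to one inequality between quadratic forms in each dimension, and the whole proof can be checked by hand.
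\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the second Lyapunov exponent $\lambda_2(A_S)$ of \emph{Selmer's algorithm}~\cite{Selmer} in dimensions $d=2$ and $d=3$. By the work of Lagarias~\cite{Lagarias}, this exponent governs the quality of the rational approximations that the algorithm produces. If it is negative, the algorithm converges strongly almost everywhere.

For $d=2$, strong convergence is due to Schweiger~\cite{Schweiger01}, and the inequality $\lambda_2(A_S)<0$ to Nakaishi~\cite{Nakaishi}. Berth\'e, Steiner, and Thuswaldner~\cite[Section~5]{BST} found a short proof of this inequality by means of a nonexpanding norm. Cassaigne, Labb\'e, and Leroy~\cite{CLL} extended it to a large class of invariant measures, using the method of Avila and Delecroix~\cite{AD}. The main results of~\cite{BST} are the explicit estimates
\begin{equation}\label{eq:BST}
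\lambda_2(A_S)<-0.052435991\quad(d=2),\qquad \lambda_2(A_S)<-0.000436459\quad(d=3).
\end{equation}
Their proofs follow the approach of Hardcastle and Khanin~\cite{HK}. They rest on sums over $2^{50}$ and $2^{52}$ cylinders, respectively, which are estimated on a graphics processor with control of the rounding errors. For $d=3$ the matrix of one of the two branches has three eigenvalues outside the unit circle, so there is no nonexpanding norm, and we know of no earlier proof of $\lambda_2(A_S)<0$ without a computer. Sums over cylinders have remained in use for other algorithms; see e.g.~\cite{ILT}.

We prove both estimates in~\eqref{eq:BST}, with the constants $-0.0525$ and $-0.003$, by a single argument. It is based on two observations. First, the entropy of the algorithm is a known quantity. This allows us to replace the measures of the cylinders by weights of our choice, at a price that can be calculated. Second, if these weights are products over the runs of one letter, then the weighted sum of $\|\wedge^2A_S^{(n)}\|^2$ over all cylinders is controlled by a linear operator on quadratic forms. It then suffices to exhibit one form that this operator decreases. The form is an integer matrix of size $3\times3$ for $d=2$, and of size $6\times6$ for $d=3$.

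The general tools are classical. Lemma~\ref{lem:entropy} combines Rokhlin's entropy formula with the easy half of the variational principle, whose version for matrix products can be found in~\cite{CFH}. Second moments of random matrix products were treated by linear algebra already by Bellman~\cite{Bellman}, and Protasov and Jungers~\cite{PJ} bound Lyapunov exponents of independent products by optimizing over quadratic forms. The use of $2\times2$ minors for continued fractions goes back to Paley and Ursell~\cite{PU}, and grouping the steps into runs is the idea behind jump transformations~\cite{Schweiger00}. Our contribution is the combination of these tools in Proposition~\ref{prop:main}, together with the weights and forms that make it work. No result of~\cite{BST} is used.

The paper is organized as follows. Section~\ref{sec:selmer} describes the algorithm, its invariant measure, and its second exterior power. The general bound is proved in Section~\ref{sec:second}, and the weights are chosen in Section~\ref{sec:weights}. Section~\ref{sec:low} contains the two theorems. The few numerical constants that we need are estimated in the appendix.

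\section{Selmer algorithm}\label{sec:selmer}

\subsection{Definition}
Throughout, $d\in\{2,3\}$, and we follow the notation of~\cite{BST}. Let
\[
\Delta=\{\bx\in\mathbb{R}^d:\,1\ge x_1\ge\dots\ge x_d\ge0\},\qquad \iota(\bx)=(1,x_1,\dots,x_d).
\]
Selmer's map $T:\Delta\to\Delta$ subtracts the last entry of $\iota(\bx)$ from the first, sorts the entries in decreasing order, and rescales so that the first entry is~$1$. Sets of Lebesgue measure zero are ignored. We use the following classical facts; see \cite[Chapter~7, in particular Theorem~22]{Schweiger00} and \cite[Section~6]{Lagarias}. Almost every orbit enters and then stays in
\[
X=\{\bx\in\Delta:\,x_{d-1}+x_d\ge1\},
\]
and the measure $\mathrm{d}\nu=\mathrm{d}x_1\cdots\mathrm{d}x_d/(x_1\cdots x_d)$ on $X$ is finite, invariant, and ergodic. We put $\mu=\nu/\nu(X)$.

Define unimodular matrices $S_a,S_b$ by their action on row vectors $\by=(y_0,\dots,y_d)$:
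\begin{equation}\label{eq:S}
\begin{aligned}
\by S_a&=(y_{d-1}+y_d,\,y_0,\dots,y_{d-2},\,y_{d-1}),\\
\by S_b&=(y_{d-1}+y_d,\,y_0,\dots,y_{d-2},\,y_d).
\end{aligned}
\end{equation}
A point $\bx\in X$ has the \emph{letter} $a$ if $2x_d>1$ and the letter $b$ if $2x_d<1$. Accordingly, $A_S(\bx)=S_a$ or $A_S(\bx)=S_b$, and we have $\iota(T\bx)A_S(\bx)=\iota(\bx)/x_1$. For a word $w=w_1\cdots w_n\in\{a,b\}^n$, the \emph{cylinder} $[w]$ consists of the points $\bx\in X$ such that $T^{k-1}\bx$ has the letter $w_k$ for $1\le k\le n$. By~\eqref{eq:S}, $T$ maps each of $[a]$ and $[b]$ bijectively onto~$X$. On $[w]$, the cocycle $A_S^{(n)}(\bx)=A_S(T^{n-1}\bx)\cdots A_S(\bx)$ equals $S_w=S_{w_n}\cdots S_{w_1}$, and
\begin{equation}\label{eq:rn}
\iota(T^n\bx)\,A_S^{(n)}(\bx)=r_n(\bx)\,\iota(\bx),\qquad\text{where}\quad r_n(\bx)=\prod_{k=0}^{n-1}\frac1{(T^k\bx)_1}.
\end{equation}

The two largest Lyapunov exponents $\lambda_i=\lambda_i(A_S)$ are given by
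\[
\lambda_1=\lim_{n\to\infty}\frac1n\log\|A_S^{(n)}(\bx)\|,\qquad
\lambda_1+\lambda_2=\lim_{n\to\infty}\frac1n\log\|\wedge^2A_S^{(n)}(\bx)\|,
\]
where the limits exist almost everywhere and in $L^1(\mu)$ by the Furstenberg--Kesten theorem. Set
\[
\gamma=\int_X\log\frac1{x_1}\dd\mu .
\]
By the ergodic theorem, $\frac1n\log r_n\to\gamma$ almost everywhere. Hence \eqref{eq:rn} gives $\lambda_1\ge\gamma$.

Write the rows of $A_S^{(n)}(\bx)$ as $(q_i^{(n)},p_{i,1}^{(n)},\dots,p_{i,d}^{(n)})$, $0\le i\le d$. The algorithm is \emph{strongly convergent} at $\bx$ if $p_{i,j}^{(n)}-q_i^{(n)}x_j\to0$ for all $i,j$.

\subsection{The invariant measure}
All the integrals we need can be expressed by
\[
\ell_n=\log\Big(1+\frac1n\Big),\qquad J_s(\ell)=\frac1{s!}\int_0^\ell\frac{t^s\dd t}{1-e^{-t}},\qquad J_s=J_s(\ell_1).
\]
For $k\ge0$ let $m_k=\nu[b^ka]$.

\begin{lemma}\label{lem:measure}
We have $\nu(X)=\sum_{k\ge0}m_k=J_{d-1}$ and $\gamma=J_d/J_{d-1}$. Moreover, for $j,k\ge0$,
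\[
\nu[b^{dj}]=J_{d-1}(\ell_{j+1}),\qquad m_{dj}=\frac{\ell_{j+1}^d}{d!},\qquad \nu[ab^ka]=m_k-m_{k+1}.
\]
\end{lemma}

\begin{proof}
Put $x_0=1$. In the coordinates $g_i=\log(x_{i-1}/x_i)$, $1\le i<d$, and $t=\log(1+x_d/x_{d-1})$, the set $X$ is given by $g_i\ge0$ and $g_1+\dots+g_{d-1}\le t\le\ell_1$, and
\[
\mathrm{d}\nu=\frac{\mathrm{d}g_1\cdots\mathrm{d}g_{d-1}\dd t}{1-e^{-t}}.
\]
Integrating $1$ and $g_1$ yields the values of $\nu(X)$ and~$\gamma$.

Before rescaling, a step with the letter $b$ maps $\by$ to $(y_1,\dots,y_{d-1},y_0-y_d,y_d)$. Thus $d$ such steps subtract $y_d$ from each of the other entries. With $n=j+1$, it follows that
\begin{align*}
[b^{dj}]&=\{\bx\in X:\,x_{d-1}>nx_d\}=\{\bx\in X:\,t<\ell_n\},\\
[b^{dj}a]&=\{\bx:\,nx_d<x_{d-1}\le\dots\le x_0<(n+1)x_d\}.
\end{align*}
The first set has measure $J_{d-1}(\ell_n)$. This tends to~$0$, so $\sum_km_k=\nu(X)$. In the coordinates $\log(x_i/x_d)$, $0\le i<d$, the measure $\nu$ is Lebesgue measure and the second set is a simplex of volume $\ell_n^d/d!$. Finally, invariance gives $m_k=\nu[ab^ka]+\nu[b^{k+1}a]$.
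\end{proof}

\subsection{The second exterior power}
For row vectors $\by,\bz$, write $z_{ij}=y_iz_j-y_jz_i$. As coordinates of $\by\wedge\bz$ we take the column vector $\omega$ with entries
\[
(z_{21},z_{20},z_{10})\quad\text{if }d=2,\qquad (z_{32},z_{31},z_{30},z_{21},z_{10},z_{02}+z_{03})\quad\text{if }d=3.
\]
Multiplying $\by$ and $\bz$ by $S_a$ or $S_b$ changes $\omega$ to $M_a\omega$ or $M_b\omega$, respectively. From~\eqref{eq:S} we read off that, for $d=2$,
\begin{equation}\label{eq:M2}
\begin{aligned}
M_a\omega&=(\omega_3,\,-\omega_1,\,-\omega_2-\omega_3),\\
M_b\omega&=(\omega_2,\,\omega_1,\,-\omega_2-\omega_3),\\
N\omega&=(0,\,0,\,\omega_2-\omega_1),
\end{aligned}
\end{equation}
and, for $d=3$,
\begin{equation}\label{eq:M3}
\begin{aligned}
M_a\omega&=(\omega_4,\,-\omega_3-\omega_6,\,-\omega_1,\,\omega_5,\,\omega_6,\,\omega_1+\omega_2+\omega_4),\\
M_b\omega&=(\omega_2,\,\omega_3,\,\omega_1,\,\omega_5,\,\omega_6,\,\omega_2-\omega_1+\omega_4),\\
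N\omega&=(0,\,0,\,0,\,\omega_2-\omega_1,\,\omega_3-\omega_2,\,\omega_1-\omega_3).
\end{aligned}
\end{equation}
Here $N=M_b^d-I$. Since $N^2=0$, we have
\begin{equation}\label{eq:unip}
M_b^{dj+i}=M_b^i\,(I+jN)\qquad(i,j\ge0).
\end{equation}
The action of $\wedge^2S_w$ is represented by $M_w=M_{w_1}\cdots M_{w_n}$. Therefore
\begin{equation}\label{eq:l12}
\lambda_1+\lambda_2=\lim_{n\to\infty}\frac1n\sum_{|w|=n}\mu[w]\log\|M_w\|.
\end{equation}

\section{The second Lyapunov exponent}\label{sec:second}

The following lemma removes the measures $\mu[w]$ from sums like the one in~\eqref{eq:l12}.

\begin{lemma}\label{lem:entropy}
For any positive numbers $F_w$, $w\in\{a,b\}^n$, we have
\[
\sum_{|w|=n}\mu[w]\log F_w+(d+1)\gamma n\le\log\sum_{|w|=n}F_w.
\]
\end{lemma}

\begin{proof}
Let $\pi(\by)=y_0y_1\cdots y_d$. The inverse of $T^n:[w]\to X$ is the projective map induced by~$S_w$. Its Jacobian with respect to Lebesgue measure is $(\iota(\bx)S_w)_0^{-d-1}$, so its Jacobian with respect to $\mu$ is
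\[
\rho_w(\bx)=\frac{\pi(\iota(\bx))}{\pi(\iota(\bx)S_w)}.
\]
We have $\rho_a=x_d/(x_{d-1}+x_d)$ and $\rho_b=1-\rho_a$, hence $\sum_{|w|=n}\rho_w=1$ by induction. Changing variables and using the concavity of the logarithm, we get
\[
\sum_{|w|=n}\int_{[w]}\log\frac{F_w}{\rho_w(T^n\bx)}\dd\mu=\int_X\sum_{|w|=n}\rho_w\log\frac{F_w}{\rho_w}\dd\mu\le\log\sum_{|w|=n}F_w.
\]
For $\bx\in[w]$, equation~\eqref{eq:rn} shows that
\[
-\log\rho_w(T^n\bx)=(d+1)\log r_n(\bx)+\log\pi(\iota(\bx))-\log\pi(\iota(T^n\bx)).
\]
The function $\log\pi(\iota(\bx))$ is integrable, as one sees in the coordinates used for Lemma~\ref{lem:measure}. By invariance, the integral of the right hand side over $X$ is thus $(d+1)\gamma n$.
\end{proof}

For symmetric matrices, $K'\preceq K$ means that $K-K'$ is positive semidefinite. Given weights $W_k\in(0,1]$, $k\ge0$, we set
\[
\cL(K)=\sum_{k\ge0}W_k\,(M_aM_b^k)^{\top}K\,M_aM_b^k,\qquad \Gamma=\sum_{k\ge0}(m_k-m_{k+1})\log\frac1{W_k}.
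\]

\begin{proposition}\label{prop:main}
Suppose that $\Gamma<\infty$ and that $\cL(K)\preceq K$ for some positive definite matrix~$K$. Then
\[
\lambda_2(A_S)\le\beta:=\frac{\Gamma-(d+3)J_d}{2J_{d-1}}.
\]
If $\beta<0$, then the algorithm is strongly convergent almost everywhere.
\end{proposition}

\begin{proof}
Each word $w\ne b^n$ of length $n$ can be written uniquely as
\[
w=b^i\,v\,ab^j\quad\text{with}\quad v=(ab^{k_1})\cdots(ab^{k_r}),\quad r\ge0.
\]
Let $W(w)=W_{k_1}\cdots W_{k_r}$, and let $W(b^n)=1$. We apply Lemma~\ref{lem:entropy} to $F_w=W(w)\|M_w\|^2$.

The operator $\cL$ preserves the order $\preceq$. Hence, for each $r$,
\[
\sum_{k_1,\dots,k_r\ge0}W_{k_1}\cdots W_{k_r}\,M_v^{\top}KM_v=\cL^r(K)\preceq K.
\]
Taking traces, we see that $\sum_{k_1,\dots,k_r}W_{k_1}\cdots W_{k_r}\|M_v\|^2$ is bounded independently of~$r$. There are at most $n^3$ choices for $(i,j,r)$, and $\|M_b^k\|=O(k+1)$ by~\eqref{eq:unip}. Thus
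\[
\log\sum_{|w|=n}F_w\le O(\log n).
\]

On the other hand, $W(w)$ has one factor $W_k$ for each occurrence of $ab^ka$ in~$w$. By invariance, the expected number of these occurrences is at most $n\mu[ab^ka]$. Since $W_k\le1$, Lemma~\ref{lem:measure} yields
\[
\sum_{|w|=n}\mu[w]\log W(w)\ge n\sum_{k\ge0}\mu[ab^ka]\log W_k=-\frac{n\Gamma}{J_{d-1}}.
\]
We insert both estimates in Lemma~\ref{lem:entropy}, divide by $n$, and use~\eqref{eq:l12}. This gives
\[
2(\lambda_1+\lambda_2)+(d+1)\gamma\le\frac{\Gamma}{J_{d-1}},\qquad\text{that is,}\qquad\lambda_1+\lambda_2-\gamma\le\beta.
\]
As $\lambda_1\ge\gamma$, the first assertion follows.

Now take the exterior product of~\eqref{eq:rn} with the $i$-th row of $A_S^{(n)}(\bx)$. The left hand side is $O(\|\wedge^2A_S^{(n)}(\bx)\|)$, and $r_n(\bx)(p_{i,j}^{(n)}-q_i^{(n)}x_j)$ is a coordinate of the right hand side. Therefore
\[
\limsup_{n\to\infty}\frac1n\log|p_{i,j}^{(n)}-q_i^{(n)}x_j|\le\lambda_1+\lambda_2-\gamma\le\beta
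\]
almost everywhere on~$X$. The same holds on $\Delta$, because the finitely many steps before an orbit enters $X$ only contribute a fixed matrix to $A_S^{(n)}$ and a fixed factor to~$r_n$.
\end{proof}

\section{Choice of the weights}\label{sec:weights}

Define the numbers $u_j$ by
\begin{equation}\label{eq:u}
u_0=1,\qquad(2j+2d+5)\,u_j=(2j-1)\,u_{j-1}\quad(j\ge1).
\end{equation}
We take
\begin{equation}\label{eq:W}
W_{dj+i}=c\,\theta^iu_j\quad(j\ge0,\ 0\le i<d),\qquad(c,\theta)=\begin{cases}(3/8,\,1/2)&\text{if }d=2,\\(40/143,\,2/5)&\text{if }d=3,\end{cases}
\end{equation}
with one exception: for $d=2$ we halve $W_1$, so that $W_1=c/4$. To keep track of this, let $\delta=1$ if $d=2$ and $\delta=0$ if $d=3$. With these weights, $\cL$ has a closed form, and $\Gamma$ can be expressed by the two series
\[
P_d=\sum_{n\ge2}\ell_n^d,\qquad Q_d=\sum_{n\ge2}\ell_n^d\log\frac{2n+2d+3}{2n-3}.
\]

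\begin{lemma}\label{lem:weights}
Let $H_0=M_a^{\top}KM_a$, $H_{i+1}=M_b^{\top}H_iM_b$, and $G=\sum_{i=0}^{d-1}\theta^iH_i$. Then
\begin{align}
\cL(K)&=c\,\frac{2d+5}{2d+4}\Big(G+\frac{GN+N^{\top}G}{2d+2}+\frac{d+3}{2d(d+1)}N^{\top}GN\Big)-\frac{\delta c}4H_1,\label{eq:L}\\
\Gamma&=m_0\log\frac1c+\frac{Q_d}{d!}+\Big(J_{d-1}-m_0-\frac{P_d}{(d-1)!}\Big)\log\frac1\theta+\delta\,(m_1-m_2)\log2.\label{eq:Gamma}
\end{align}
\end{lemma}

\begin{proof}
Since $u_j=O(j^{-d-3})$, the sums $s_i=\sum_{j\ge0}j^iu_j$ converge for $i\le3$. Multiplying \eqref{eq:u} by $1$, $j$, and $j^2$ and summing over $j\ge1$, we obtain
\[
(2d+4)s_0=2d+5,\qquad(2d+2)s_1=s_0,\qquad2d\,s_2=4s_1+s_0.
\]
By~\eqref{eq:unip}, we have $\cL(K)=c\sum_ju_j(I+jN)^{\top}G(I+jN)-\frac{\delta c}4H_1$, and \eqref{eq:L} follows.

Let $e_k=m_k-m_{k+1}\ge0$. Then $\sum_{k\ge l}e_k=m_l$, and Lemma~\ref{lem:measure} gives
\begin{gather*}
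\sum_ke_k=m_0,\qquad\sum_kk\,e_k=J_{d-1}-m_0,\qquad\sum_k\lfloor k/d\rfloor\,e_k=\sum_{j\ge1}m_{dj}=\frac{P_d}{d!},\\
\sum_ke_k\log\frac1{u_{\lfloor k/d\rfloor}}=\sum_{j\ge1}m_{dj}\log\frac{u_{j-1}}{u_j}=\frac{Q_d}{d!}.
\end{gather*}
The exponent of $\theta$ in $W_k$ is $k-d\lfloor k/d\rfloor$, and the exceptional weight adds $\delta e_1\log2$. This proves~\eqref{eq:Gamma}.
\end{proof}

\begin{remark}
The choices are motivated as follows; the proofs do not depend on this. The inequality in Lemma~\ref{lem:entropy} loses little if $F_w$ is nearly proportional to~$\mu[w]$. A run $ab^ka$ has measure of order $k^{-d-1}$, and $\|M_b^k\|^2$ has order~$k^2$. This suggests weights of order $k^{-d-3}$. The matrices $K$ below come from iterating $\cL$ a few times and then rounding and slightly adjusting the entries.
\end{remark}

\section{The estimates in dimensions two and three}\label{sec:low}

Call a symmetric matrix \emph{dominant} if each diagonal entry exceeds the sum of the absolute values of the other entries in its row. Dominant matrices are positive definite. All matrix identities in this section are exact, and the decimal bounds for $J_s$, $P_d$, $Q_d$, and $m_k$ are proved in the appendix.

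\subsection{Second Lyapunov exponent, $d=2$}

\begin{theorem}\label{thm:2}
In dimension $d=2$, Selmer's algorithm has $\lambda_2(A_S)<-0.0525$ and is strongly convergent almost everywhere.
\end{theorem}

\begin{proof}
Take the dominant matrix
\[
K=\begin{pmatrix}119&-32&12\\-32&139&76\\12&76&112\end{pmatrix}.
\]
By~\eqref{eq:M2}, the matrices $H_0$, $H_1$, and $E=2G=2H_0+H_1$ are
\[
\begin{pmatrix}139&76&108\\76&112&100\\108&100&207\end{pmatrix},\qquad
\begin{pmatrix}112&-24&-100\\-24&130&99\\-100&99&207\end{pmatrix},\qquad
\begin{pmatrix}390&128&116\\128&354&299\\116&299&621\end{pmatrix}.
\]
Formula~\eqref{eq:L} reads $512\,\cL(K)=3\big(36E+6(EN+N^{\top}E)+15N^{\top}EN-16H_1\big)$. Hence
\[
512\,(K-\cL(K))=\begin{pmatrix}415&-121&-6\\-121&467&194\\-6&194&212\end{pmatrix},
\]
which is dominant. Thus $\cL(K)\preceq K$.

By~\eqref{eq:Gamma} and the bounds \eqref{eq:J}, \eqref{eq:m}, and~\eqref{eq:PQ},
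\begin{align*}
\Gamma&=m_0\log\frac83+\frac{Q_2}2+\big(J_1+(m_0+m_1)-2m_0-m_2-P_2\big)\log2\\
&<0.23563+0.33385+0.13747\log2<0.66477.
\end{align*}
Since $5J_2>0.75125$ and $2J_1<1.64504$, we get $\beta<-0.08648/1.64504<-0.0525$. Proposition~\ref{prop:main} completes the proof.
\end{proof}

\subsection{Second Lyapunov exponent, $d=3$}
The argument is the same, with larger matrices.

\begin{theorem}\label{thm:3}
In dimension $d=3$, Selmer's algorithm has $\lambda_2(A_S)<-0.003$ and is strongly convergent almost everywhere.
\end{theorem}

\begin{proof}
Take the dominant matrix
\[
K=\begin{pmatrix}
82&-16&-11&-3&0&4\\
-16&99&-13&53&-6&-9\\
-11&-13&80&3&8&24\\
-3&53&3&75&-5&-6\\
0&-6&8&-5&52&-19\\
4&-9&24&-6&-19&69
\end{pmatrix}.
\]
By~\eqref{eq:M3}, the matrices $H_0$, $H_1$, $H_2$, and $E=25G=25H_0+10H_1+4H_2$ are
{\footnotesize\setlength{\arraycolsep}{3pt}
\begin{align*}
H_0&=\begin{pmatrix}
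101&45&-4&60&-9&-31\\
45&69&9&73&-6&-10\\
-4&9&99&25&-53&105\\
60&73&25&159&-9&6\\
-9&-6&-53&-9&75&-58\\
-31&-10&105&6&-58&163
\end{pmatrix},&
H_1&=\begin{pmatrix}
52&-31&19&-58&19&5\\
-31&202&35&132&66&-67\\
19&35&69&-10&73&-6\\
-58&132&-10&163&6&-58\\
19&66&73&6&159&-9\\
5&-67&-6&-58&-9&75
\end{pmatrix},\\[1ex]
H_2&=\begin{pmatrix}
156&-67&102&-81&48&82\\
-67&137&-98&80&-116&10\\
102&-98&202&-67&132&66\\
-81&80&-67&75&-58&-9\\
48&-116&132&-58&163&6\\
82&10&66&-9&6&159
\end{pmatrix},&
E&=\begin{pmatrix}
3669&547&498&596&157&-397\\
547&4293&183&3465&46&-880\\
498&183&3973&257&-67&2829\\
596&3465&257&5905&-397&-466\\
157&46&-67&-397&4117&-1516\\
-397&-880&2829&-466&-1516&5461
\end{pmatrix}.
\end{align*}}%
Formula~\eqref{eq:L} reads $650\,\cL(K)=8E+EN+N^{\top}E+2N^{\top}EN$. Hence
\[
650\,(K-\cL(K))=\begin{pmatrix}
1338&-366&-168&-347&-137&-151\\
-366&1536&-36&428&246&140\\
-168&-36&788&-175&103&-55\\
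-347&428&-175&1510&-74&-172\\
-137&246&103&-74&864&-222\\
-151&140&-55&-172&-222&1162
\end{pmatrix}.
\]
The absolute values of the off-diagonal entries have the row sums $1169$, $1216$, $537$, $1196$, $782$, and~$740$. So this matrix is dominant, and $\cL(K)\preceq K$.

By \eqref{eq:Gamma}, \eqref{eq:J}, and~\eqref{eq:PQ}, with $m_0=\ell_1^3/6=0.055504\ldots$,
\begin{align*}
\Gamma&=m_0\log\frac{143}{40}+\frac{Q_3}6+\Big(J_2-m_0-\frac{P_3}2\Big)\log\frac52\\
&<0.07072+0.03960+0.03407\log\frac52<0.14154.
\end{align*}
Since $6J_3>0.14250$ and $2J_2<0.30054$, we get $\beta<-0.00096/0.30054<-0.003$. The theorem follows from Proposition~\ref{prop:main}.
\end{proof}

\section*{Appendix: Comments on the numerical constants}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We begin with the integrals. For $0<t\le1$, the terms of degree at least two in the Taylor series of $t/(1-e^{-t})$ alternate in sign and decrease in absolute value. Hence
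\[
1+\frac t2+\frac{t^2}{12}-\frac{t^4}{720}\le\frac t{1-e^{-t}}\le1+\frac t2+\frac{t^2}{12}.
\]
Multiplying by $t^{s-1}/s!$ and integrating over $[0,\ell_1]$, where $\ell_1=0.69314718\ldots$, we obtain
\begin{equation}\label{eq:J}
J_1<0.82252,\qquad0.15025<J_2<0.15027,\qquad J_3>0.02375.
\end{equation}
For $d=2$, Lemma~\ref{lem:measure} gives $m_0=\ell_1^2/2=0.240226\ldots$ and $m_2=\ell_2^2/2>0.08220$, as well as
\begin{equation}\label{eq:m}
m_0+m_1=J_1(\ell_1)-J_1(\ell_2)\le\ell_1-\ell_2+\frac{\ell_1^2-\ell_2^2}4+\frac{\ell_1^3-\ell_2^3}{36}<0.37410.
\end{equation}

We turn to the series $P_d$ and~$Q_d$. Their terms with $n\le9$ are listed in Table~\ref{tab}.

\begin{table}[ht]
\begin{tabular}{c||c|c||c|c}
$n$&$\ell_n^2$&$\ell_n^2\log\frac{2n+7}{2n-3}$&$\ell_n^3$&$\ell_n^3\log\frac{2n+9}{2n-3}$\\[.5ex]\hline
$2$&$0.164402$&$0.394219$&$0.066659$&$0.170978$\\
$3$&$0.082761$&$0.121355$&$0.023809$&$0.038319$\\
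$4$&$0.049793$&$0.054703$&$0.011111$&$0.013597$\\
$5$&$0.033241$&$0.029495$&$0.006061$&$0.006052$\\
$6$&$0.023762$&$0.017756$&$0.003663$&$0.003104$\\
$7$&$0.017831$&$0.011530$&$0.002381$&$0.001756$\\
$8$&$0.013873$&$0.007915$&$0.001634$&$0.001069$\\
$9$&$0.011101$&$0.005671$&$0.001170$&$0.000687$\\\hline
sum&$0.396764$&$0.642644$&$0.116488$&$0.235562$
\end{tabular}
\medskip
\caption{The first terms of $P_2$, $Q_2$, $P_3$, and $Q_3$, each with an error below $10^{-6}$\label{tab}}
\end{table}

As $\ell_n=\int_n^{n+1}t^{-1}\dd t$, Jensen's inequality gives $\ell_n\ge1/(n+\frac12)$ and $\ell_n^{d+1}\le\int_n^{n+1}t^{-d-1}\dd t$. The trapezoid rule overestimates the integral of a convex function, so the tail of $P_d$ satisfies
\[
\sum_{n\ge10}\ell_n^d\ge\sum_{n\ge10}\frac1{(n+\frac12)^d}\ge\frac{10.5^{1-d}}{d-1}+\frac{10.5^{-d}}2>\begin{cases}0.09977&\text{if }d=2,\\0.00496&\text{if }d=3.\end{cases}
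\]
The inequality $\log(v/u)\le(v-u)/\sqrt{uv}$ for $v>u>0$ shows that, for $n\ge10$,
\[
\log\frac{2n+2d+3}{2n-3}\le\frac{d+3}{\sqrt{(n-\frac32)(n+d+\frac32)}}\le\frac{d+3}{n+\frac12}\le(d+3)\,\ell_n.
\]
The tail of $Q_d$ is therefore at most $(d+3)\int_{10}^\infty t^{-d-1}\dd t$, which equals $0.025$ for $d=2$ and $0.002$ for $d=3$. Adding the tails to the sums in the table, we arrive at
\begin{equation}\label{eq:PQ}
P_2>0.4965,\qquad Q_2<0.6677,\qquad P_3>0.1214,\qquad Q_3<0.2376.
\end{equation}

\end{document}
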